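\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,mathtools}
\usepackage[textwidth=16.4cm,textheight=22cm,centering]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}

\newcommand{\kl}{\mathrm{Kl}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[Hyper-Kloosterman sums and multiplicative functions]{A short proof that hyper-Kloosterman sums rarely agree with a multiplicative function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11L05, 11N64, 11N37, 11T23}
\keywords{hyper-Kloosterman sum, multiplicative function, almost prime}

\begin{abstract}
Yang Zhang proved that a hyper-Kloosterman sum $\kl_n(a,b;m)$ with $ab\neq0$ agrees with a constant multiple of a multiplicative function for only a zero proportion of the square-free $m$ with $k\geqslant2$ prime factors. We give a short, self-contained proof, which bounds the number of such $m\leqslant X$ by
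\[
\pi(X/L_k)+5\sqrt{|ab|+nk}\,X^{1-\frac1{2k}},
\]
where $L_k$ is the product of the first $k-1$ primes. The proof consists of one moment computation modulo $p$ and one count of gaps. Zhang's two companion theorems follow in a few lines. All three bounds are at least as strong as the original ones.
\end{abstract}

\maketitle

\section{Introduction}

For integers $n\geqslant2$, $a,b$ and $m\geqslant1$, consider the hyper-Kloosterman sum
\[
\kl_n(a,b;m)\coloneqq\sum_{\substack{x_1,\dots,x_n\ (\mathrm{mod}\ m)\\x_1\cdots x_n\equiv1\ (\mathrm{mod}\ m)}}e\Big(\frac{a(x_1+\cdots+x_{n-1})+bx_n}{m}\Big).
\]
It lies in $\Q(\zeta_m)$, and for coprime $u,v$ the Chinese Remainder Theorem gives
\begin{equation}\label{eq:twist}
\kl_n(a,b;uv)=\kl_n(a\overline v,b\overline v;u)\,\kl_n(a\overline u,b\overline u;v).
\end{equation}
This paper concerns how often such a sum can agree with a function that is multiplicative in the ordinary sense.

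The question has its origin in a problem of Katz \cite{Katz80}, who asked whether the normalized sums $\kl_2(a,1;p)/\sqrt p$ can be the Hecke eigenvalues of a Maass form. Like his problem on the signs of these sums (see \cite{FM07}, and \cite{XL26} for recent progress), it has been studied at almost prime moduli. Using sieve methods, $\ell$-adic cohomology and spectral theory, Xi \cite{Xi20} found $\gg X/\log X$ almost primes $m\leqslant X$ at which $\kl_2(1,1;m)/\sqrt m$ differs from the $m$-th eigenvalue of a given primitive form. Zhang \cite{Zhang25} then discovered that multiplicativity alone forces disagreement almost everywhere.

We give a simpler proof of Zhang's three main theorems, in the following forms. Throughout, $n\geqslant2$ and $a,b\neq0$ are integers, $\eta\neq0$ is a complex number, and $f\colon\mathbb N\to\mathbb C$ is multiplicative. We write $\Pi_k(X)$ for the set of square-free $m\leqslant X$ with exactly $k$ prime factors, and $L_k$ for the product of the first $k-1$ primes.

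\begin{theorem}\label{thm:main}
For every integer $k\geqslant2$ and every $X\geqslant1$,
\begin{equation}\label{eq:main}
|\{m\in\Pi_k(X):\kl_n(a,b;m)=\eta f(m)\}|\leqslant\pi\Big(\frac X{L_k}\Big)+5\sqrt{|ab|+nk}\,X^{1-\frac1{2k}}.
\end{equation}
Consequently, as $X\to+\infty$,
\begin{equation}\label{eq:main-asymp}
|\{m\in\Pi_k(X):\kl_n(a,b;m)\neq\eta f(m)\}|=|\Pi_k(X)|+O\Big(\pi\Big(\frac X{L_k}\Big)\Big)\sim|\Pi_k(X)|.
\end{equation}
\end{theorem}

\begin{rmk}
This contains \cite[Theorem 1.1]{Zhang25}, where the last term of \eqref{eq:main} is replaced by the larger quantity $5(|ab|+\sqrt{nk})X^{1-\frac1{nk}}$. As Zhang observed, the main term is best possible, since $f$ can be chosen to give equality at $m=pL_k$ for all primes $p\nmid L_k$.
\end{rmk}

\begin{theorem}\label{thm:squarefree}
There is an absolute constant $\beta$ such that, for every $X\geqslant1$,
\[
|\{m\leqslant X:\mu^2(m)=1,\ \kl_n(a,b;m)=\eta f(m)\}|\leqslant\pi(X)+\big(5\sqrt{|ab|+n}+\beta\big)Xe^{-\sqrt{\log X}}.
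\]
Consequently, $\kl_n(a,b;m)\neq\eta f(m)$ for $X/\zeta(2)+O(X/\log X)$ square-free $m\leqslant X$.
\end{theorem}

\begin{theorem}\label{thm:primes}
Let $p_f$ be a positive integer such that $\kl_n(a,b;p)=\eta f(p)$ for all primes $p>p_f$. For every integer $k\geqslant2$ and every $X\geqslant1$,
\[
|\{m\in\Pi_k(X):\kl_n(a,b;m)=\eta f(m)\}|\leqslant(|ab|+nk)X^{1-\frac1k}+\binom{p_f}{k}.
\]
\end{theorem}

\begin{rmk}
Theorem \ref{thm:squarefree} contains \cite[Theorem 1.2]{Zhang25}, whose second term is $(4|ab|n^2+\beta)Xe^{-2\sqrt{\log X}/n}$; note that $5\sqrt{|ab|+n}\leqslant5|ab|n\leqslant4|ab|n^2$. Theorem \ref{thm:primes} contains \cite[Theorem 1.3]{Zhang25}, whose exponent is $1-\frac1{k+1}$.
\end{rmk}

\subsection*{Outline of the proof}
We keep Zhang's starting point. Write each solution of $\kl_n(a,b;m)=\eta f(m)$ as $m=pv$, with $p$ its largest prime factor. If $pu,pv,qu,qv$ are all solutions, then $f$ can be eliminated, and the independence of cyclotomic fields forces $p\mid v^n-u^n$ outside a finite set of primes \cite[Lemma 2.7]{Zhang25}. Zhang derives this from Wan's theorem \cite{Wan95} on the degree of a hyper-Kloosterman sum. He then splits the primes into four ranges, cuts one range dyadically, and applies a set-intersection inequality of K\H ov\'ari--S\'os--Tur\'an type \cite{KST54}, treating small $X$ separately.

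The present argument differs in three ways.
\begin{enumerate}
\item The algebraic input is proved directly, by comparing coefficients of powers of $\zeta_p$ and computing one moment (Lemma \ref{lem:algebra}).
\item We compare $p$ with its cofactor $v$, and not with $X$. Since $v\leqslant p^{k-1}$, two cofactors share at most $|ab|+nk$ primes, whatever the sizes involved (Lemma \ref{lem:pair}).
\item We list the cofactors of each $p$ in increasing order and count the gaps. The first entries of the lists give the main term. Short gaps are rare by (2), and long gaps are rare for lack of room. This single count (Proposition \ref{prop:gaps}) covers all $p$ and all $X$.
\end{enumerate}

The conclusion of Lemma \ref{lem:algebra} is not new: see \cite{Wan95} and \cite[Lemma 2.4]{Zhang25}, and \cite{LL68} for earlier work on the cyclotomy of these sums. Bounding a set of integers by factoring its elements and excluding four-cycles goes back to Erd\H os's work on multiplicative Sidon sets \cite{Erdos38}. Counting small differences is a familiar device from additive Sidon sets \cite{ET41,Lindstrom69}.

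Section \ref{sec:prelim} contains the two lemmas. Sections \ref{sec:main}, \ref{sec:squarefree} and \ref{sec:primes} prove the three theorems in order, and the Appendix treats Zhang's more general sums.

\subsection*{Notation and Convention}
We put $e(x)=e^{2\pi ix}$ and $\zeta_m=e(1/m)$. The letters $p,q$ denote primes, $\pi(X)$ counts the primes up to $X$, and $P^+(m)$ is the largest prime factor of $m$, with $P^+(1)=1$. A bar denotes the inverse to the modulus of the sum in which it occurs. The constants implied in the asymptotic formulas of Theorems \ref{thm:main} and \ref{thm:squarefree} may depend on $n,a,b,k$, but not on $\eta$ or $f$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Algebraic properties of hyper-Kloosterman sums}
In this subsection $a$ and $b$ may be any integers.

\begin{lemma}\label{lem:algebra}
Let $p$ be a prime and $u,v,M$ positive integers not divisible by $p$. Suppose that $\alpha_1,\alpha_2\in\Q(\zeta_M)$ satisfy
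\begin{equation}\label{eq:relation}
\alpha_1\kl_n(a\overline u,b\overline u;p)=\alpha_2\kl_n(a\overline v,b\overline v;p).
\end{equation}
Then $\alpha_1=\alpha_2$. If moreover $\alpha_1\neq0$, $p>n+1$ and $p\nmid ab$, then $u^n\equiv v^n\pmod p$.
\end{lemma}

\begin{proof}
Put $T=\{x\in\F_p^n:x_1\cdots x_n=1\}$ and $\ell(x)=a(x_1+\cdots+x_{n-1})+bx_n$. For $h\in\F_p$, let $\nu(h)$ count the $x\in T$ with $\ell(x)=h$. Then
\[
\kl_n(a\overline u,b\overline u;p)=\sum_{h\in\F_p}\nu(uh)\zeta_p^h.
\]
The degree of $\zeta_p$ over $\Q(\zeta_M)$ is $\varphi(pM)/\varphi(M)=p-1$. So, up to a scalar, $\sum_h\zeta_p^h=0$ is the only linear relation among the $\zeta_p^h$ over this field. Hence \eqref{eq:relation} says that
\[
\alpha_1\nu(uh)-\alpha_2\nu(vh)
\]
does not depend on $h$. Its value at $h=0$ therefore equals its mean, that is,
\[
(\alpha_1-\alpha_2)\,\nu(0)=(\alpha_1-\alpha_2)\,\frac{(p-1)^{n-1}}p.
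\]
The last fraction is not an integer, so $\alpha_1=\alpha_2$ and the constant value is $0$.

Under the further hypotheses we get $\nu(uh)=\nu(vh)$ for all $h$. Multiplying by $h^n$ and summing in $\F_p$ gives
\[
\overline u^{\,n}W=\overline v^{\,n}W,\qquad\text{where}\quad W=\sum_{h\in\F_p}\nu(h)h^n=\sum_{x\in T}\ell(x)^n.
\]
It remains to see that $W\neq0$. A monomial $x_1^{j_1}\cdots x_n^{j_n}$ of degree $n$ has sum $\prod_{i<n}\sum_{y\in\F_p^\times}y^{j_i-j_n}$ over $T$. Since $|j_i-j_n|\leqslant n<p-1$, this vanishes unless the exponents are all equal. Thus only the term $x_1\cdots x_n$ of $\ell(x)^n$ contributes, and $W=(-1)^{n-1}n!\,a^{n-1}b\neq0$ in $\F_p$.
\end{proof}

\begin{corollary}\label{cor:nonzero}
If $m$ is square-free, then $\kl_n(a,b;m)\neq0$.
\end{corollary}

\begin{proof}
By \eqref{eq:twist} it suffices to treat $m=p$. If $\kl_n(a,b;p)=0$, then \eqref{eq:relation} holds with $u=v=M=1$, $\alpha_1=1$ and $\alpha_2=0$, contrary to the lemma.
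\end{proof}

\subsection{Definitions and a preparatory lemma}
From now on $ab\neq0$. Abbreviate $K(m)=\kl_n(a,b;m)$. For a real number $k\geqslant2$ and a prime $p$, put
\begin{align*}
R&\coloneqq\{m\in\mathbb N:\mu^2(m)=1,\ K(m)=\eta f(m)\},\\
R_k^p&\coloneqq\{v\in\mathbb N:pv\in R,\ P^+(v)<p,\ v\leqslant p^{k-1}\},\\
t&\coloneqq|ab|+nk.
\end{align*}
Call an integer $m>1$ \emph{$k$-admissible} if $m\leqslant P^+(m)^k$. For integral $k$, every element of $\Pi_k(X)$ has this property. If $m\in R\cap(1,X]$ is $k$-admissible and $m=pv$ with $p=P^+(m)$, then $p\geqslant m^{1/k}$, and so
\begin{equation}\label{eq:cofactor}
v\in R_k^p\qquad\text{and}\qquad v\leqslant X^{1-\frac1k}.
\end{equation}

\begin{lemma}\label{lem:pair}
Given integers $1\leqslant u<v$, there are at most $t$ primes $p$ with $u,v\in R_k^p$.
\end{lemma}

\begin{proof}
We may assume that there are at least two such primes. Let $p$ be any one of them and let $q$ be another. Then
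\begin{equation}\label{eq:cycle}
K(pu)K(qv)=\eta^2f(p)f(q)f(u)f(v)=K(pv)K(qu).
\end{equation}
Expanding $K(pu)$ and $K(pv)$ by \eqref{eq:twist} turns this into \eqref{eq:relation}, with $M=quv$ and
\[
\alpha_1=\kl_n(a\overline p,b\overline p;u)K(qv),\qquad\alpha_2=\kl_n(a\overline p,b\overline p;v)K(qu).
\]
Here $p\nmid M$, and $\alpha_1\neq0$ by Corollary \ref{cor:nonzero}. So Lemma \ref{lem:algebra} shows that
\[
p\leqslant n+1,\qquad\text{or}\qquad p\mid ab,\qquad\text{or}\qquad p\mid v^n-u^n.
\]
The first two cases account for at most $n+|ab|$ primes. The primes in the third case are each at least $v^{1/(k-1)}>1$, and their product is less than $v^n$, so there are at most $n(k-1)$ of them.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The theorem is a special case of the following estimate.

\begin{proposition}\label{prop:gaps}
Let $k\geqslant2$ and $X\geqslant1$ be real, and let $\mathcal A\subseteq R\cap(1,X]$ consist of $k$-admissible integers. Then
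\[
|\mathcal A|\leqslant|\{P^+(m):m\in\mathcal A\}|+5\sqrt t\,X^{1-\frac1{2k}}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\mathcal A=R\cap\Pi_k(X)$. Each $m\in\mathcal A$ satisfies $m/P^+(m)\geqslant L_k$, hence $P^+(m)\leqslant X/L_k$, and \eqref{eq:main} follows. Formula \eqref{eq:main-asymp} is then a consequence of the classical estimates
\[
\pi(X)\asymp\frac X{\log X},\qquad|\Pi_k(X)|\sim\frac{X(\log\log X)^{k-1}}{(k-1)!\,\log X}
\]
of Chebyshev and Landau \cite[Theorems 7 and 437]{HW}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gaps}]
Put
\[
U=X^{1-\frac1k},\qquad V(x)=\min\Big(U,\frac Xx\Big),\qquad H(v)=\sqrt{\frac X{tv}}.
\]
For each prime $p$, list in increasing order the integers $m/p$ with $m\in\mathcal A$ and $P^+(m)=p$. By \eqref{eq:cofactor}, this list lies in $R_k^p\cap[1,V(p)]$. A \emph{gap} is a triple $(p,u,v)$ in which $u<v$ are consecutive entries of the list of $p$. A nonempty list has one more entry than it has gaps, so
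\[
|\mathcal A|=|\{P^+(m):m\in\mathcal A\}|+(\text{number of gaps}).
\]
Call a gap \emph{short} if $v-u\leqslant H(v)$, and \emph{long} otherwise.

For a short gap with given $v$, there are at most $H(v)$ choices of $u$, and then at most $t$ choices of $p$ by Lemma \ref{lem:pair}. So the number of short gaps is at most
\[
t\sum_{v\leqslant U}H(v)=\sqrt{tX}\sum_{v\leqslant U}v^{-1/2}\leqslant2\sqrt{tXU}.
\]

For given $p$, the lengths $v-u$ of the gaps add up to at most $V(p)$, and each long gap has length greater than $H(v)\geqslant H(V(p))$. Since $V$ is nonincreasing, the number of long gaps is at most
\[
\sum_p\frac{V(p)}{H(V(p))}=\sqrt{\frac tX}\sum_pV(p)^{3/2}\leqslant\sqrt{\frac tX}\int_0^\infty V(x)^{3/2}\,dx=3\sqrt{tXU},
\]
where the integral equals $X\sqrt U$ over $(0,X/U)$ and $2X\sqrt U$ over $(X/U,\infty)$.

Altogether there are at most $5\sqrt{tXU}=5\sqrt t\,X^{1-\frac1{2k}}$ gaps.
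\end{proof}

\section{Proof of Theorem \ref{thm:squarefree}}\label{sec:squarefree}

Put $\lambda=\sqrt{\log X}$. By taking $\beta\geqslant e^6$ we may assume that $\lambda\geqslant6$. Let $k=\lambda/3$ and $y=X^{1/k}=e^{3\lambda}$.

The $m\in R\cap[1,X]$ with $P^+(m)>y$ are $k$-admissible. As $t\leqslant(|ab|+n)e^\lambda$, Proposition \ref{prop:gaps} bounds their number by
\[
\pi(X)+5\sqrt t\,Xe^{-3\lambda/2}\leqslant\pi(X)+5\sqrt{|ab|+n}\,Xe^{-\lambda}.
\]

For the remaining $m$ we use Rankin's trick with $\sigma=1-2/\lambda$. We have $p^{-\sigma}\leqslant e^6/p$ for $p\leqslant y$, and Mertens' estimate \cite[Theorem 427]{HW} gives $\sum_{p\leqslant y}1/p=\log\lambda+O(1)$. So the number of square-free $m\leqslant X$ with $P^+(m)\leqslant y$ is at most
\[
\sum_{\substack{\mu^2(m)=1\\P^+(m)\leqslant y}}\Big(\frac Xm\Big)^\sigma\leqslant Xe^{-2\lambda}\prod_{p\leqslant y}\Big(1+\frac{e^6}p\Big)\ll Xe^{-2\lambda}\lambda^{e^6}\ll Xe^{-\lambda},
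\]
with absolute implied constants. This proves the inequality. The second assertion follows because there are $X/\zeta(2)+O(\sqrt X)$ square-free integers up to $X$ \cite[Theorem 333]{HW}.\qed

\section{Proof of Theorem \ref{thm:primes}}\label{sec:primes}

Write each $m\in R\cap\Pi_k(X)$ as $pv$ with $p=P^+(m)$. At most $\binom{p_f}k$ of these integers have $p\leqslant p_f$. If $p>p_f$, then $p\in R$, so $1\in R_k^p$. By \eqref{eq:cofactor} we also have $v\in R_k^p$ and $1<v\leqslant X^{1-\frac1k}$. Lemma \ref{lem:pair} with $u=1$ allows at most $t$ primes $p$ for each $v$, which leaves at most $tX^{1-\frac1k}$ such integers $m$.\qed

\appendix
\section{Generalization}

The sums and the function $f$ enter Sections \ref{sec:main}--\ref{sec:primes} only through Lemma \ref{lem:pair}. Two extensions given in \cite{Zhang25} therefore follow as well.

First, the constant $\eta$ may be replaced by a constant $\eta_{\omega(m)}$ depending on the number $\omega(m)$ of prime factors of $m$. The only change is that $\eta^2$ becomes $\eta_{\omega(u)+1}\eta_{\omega(v)+1}$ in \eqref{eq:cycle}.

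Second, $K(m)$ may be replaced by a \emph{Kloostermanian function} $\mathcal E(1;m)$ with constants $B\geqslant1$ and $N\geqslant2$ \cite[Definition A.1]{Zhang25}. This means that, for square-free moduli:
\begin{enumerate}
\item $\mathcal E(s;m)\in\Q(\zeta_m)$ depends only on $s$ modulo $m$, and $\mathcal E(s;uv)=\mathcal E(s\overline v;u)\mathcal E(s\overline u;v)$ for coprime $u,v$;
\item $\mathcal E(s;p)\neq0$ whenever $p\nmid s$;
\item if $p>B$, $p\nmid ss'$ and $\mathcal E(s;p)/\mathcal E(s';p)\in\Q$, then $s^N\equiv s'^N\pmod p$.
\end{enumerate}
For such a function, \eqref{eq:cycle}, (1) and (2) place $\mathcal E(\overline u;p)/\mathcal E(\overline v;p)$ in $\Q(\zeta_p)\cap\Q(\zeta_{quv})=\Q$. By (3), either $p\leqslant B$ or $p\mid v^N-u^N$. Hence Lemma \ref{lem:pair} holds with $t=B+Nk$, and all three theorems hold with $(|ab|,n)$ replaced by $(B,N)$.

\end{document}
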